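\documentclass[a4paper, 12pt]{amsproc}
\usepackage{amssymb,amsthm,amsfonts}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cw}{\bbC[W]}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title[A Short Answer to Iwahori's Question]
{A Short Answer to Iwahori's Question for Affine Hecke Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Shoji and Xi that a
complex affine Hecke algebra with parameter $q\ne1$, attached to an
irreducible root system of rank at least two, is not isomorphic to the
group algebra of the extended affine Weyl group. The proof also covers
the cases they excluded, namely type $E_8$ with $q$ of order 11 or 13.
\end{abstract}

\maketitle

By Tits' deformation theorem, a semisimple complex Hecke algebra of a
finite Weyl group is isomorphic to the group algebra. This answers a
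question of Iwahori. Shoji and Xi [SX] proved that the affine version
of the question has a negative answer for irreducible root systems of
rank at least two, leaving aside type $E_8$ with $q$ of order 11 or 13.
They count central characters and simple modules by means of the
Deligne--Langlands--Lusztig classification, the Springer
correspondence, orbit computations in each type and estimates for
partition numbers, and they treat the roots of the Poincar\'e
polynomial separately. We keep their idea of comparing the simple
modules with a fixed central character, but we look at dimensions
instead of counting. Then a single principal series module is enough.
In the main case Clifford theory would force all its composition
factors to have dimension $|W_0|/2^a$, where $W_0$ is the finite Weyl
group, while the module has a quotient of dimension $|W_0|/6$. From the
theory of affine Hecke algebras we quote only Bernstein's presentation.
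The result is Theorem 1.2.

\section{Affine Hecke algebras and principal series}

\noindent{\bf 1.1.} Fix a reduced root system $R$ and a set of simple
roots. Write $W_0$ for the Weyl group, $s_\alpha$ for the reflection in
a root $\alpha$, and $X$ for the weight lattice, with additive
notation. The extended affine Weyl group $W=W_0\ltimes X$ carries the
length function $l$ of [IM]. Its subgroup $W_0\ltimes\mathbb ZR$ has
finite index and is generated by the finite set $S$ of simple affine
reflections.

For $q\in\bbC^*$, the affine Hecke algebra $H_q$ is the $\bbC$-algebra
with basis $T_w$ $(w\in W)$ and defining relations
$$(T_r-q)(T_r+1)=0\quad(r\in S),\qquad
T_wT_u=T_{wu}\quad\text{if } l(wu)=l(w)+l(u).$$
It is the tensor product of the algebras attached to the irreducible
components of $R$. For a simple root $\alpha$ we put
$T_\alpha=T_{s_\alpha}$. All representations below are finite
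dimensional over $\bbC$.

\head{Theorem 1.2.} {\it Suppose that some irreducible component of $R$
has rank at least two, and let $q\in\bbC^*$, $q\ne1$. Then the
$\bbC$-algebras $H_q$ and $\cw$ are not isomorphic.}

\medskip

{\it Remark.} For irreducible $R$, and with the exceptions in type
$E_8$ mentioned above, this is [SX, Theorem 1.2]. Type $A_2$ is due to
Xi [X, 11.7], who also showed that in type $A_1$ the two algebras are
isomorphic unless $q=-1$. Yan [Y] decided when $H_q\cong H_p$ in type
$A_2$. Shoji and Xi report an unpublished cohomological proof by
Casselman for Iwahori--Hecke algebras of $p$-adic groups, and they note
that the result was known to Lusztig. We have not seen those arguments.
For the related question of Morita equivalence, which is not treated
here, see [ABPS].

\head{1.3.} Bernstein's presentation is the following statement (see
[L, \S3], with $v^2$ specialized to $q$). There are elements
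$\theta_x\in H_q$ $(x\in X)$ with $\theta_0=1$ and
$\theta_x\theta_y=\theta_{x+y}$, such that:

\smallskip

\noindent(a) The products $T_w\theta_x$ $(w\in W_0,\ x\in X)$ form a
basis of $H_q$.

\smallskip

\noindent(b) For every simple root $\alpha$ and every $x\in X$,
$$\theta_xT_\alpha=T_\alpha\theta_{s_\alpha x}
+(q-1)\frac{\theta_x-\theta_{s_\alpha x}}{1-\theta_{-\alpha}}.$$
The fraction belongs to the commutative algebra $\Theta$ spanned by the
$\theta_x$.

\head{1.4.} Let $T=\operatorname{Hom}(X,\bbC^*)$, and write $x(t)$ for
the value of $t\in T$ at $x\in X$. Setting $\theta_x(t)=x(t)$
identifies $\Theta$ with the algebra of regular functions on $T$. The
simple roots can take arbitrarily prescribed nonzero values at a point
of $T$. We need a classical fact of Steinberg [St].

\smallskip

\noindent(a) The stabilizer $W_t$ of $t\in T$ in $W_0$ is generated by
the reflections $s_\alpha$ with $\alpha\in R$ and $\alpha(t)=1$.

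\smallskip

We recall the proof. These reflections clearly fix $t$. Let $Q^\vee$ be
the coroot lattice, which is dual to $X$, and write
$x(t)=\exp(2\pi i\pair{x}{a+ib})$ with $a,b\in\mathbb R\otimes Q^\vee$.
If $wt=t$, then $wb=b$ and $a-wa\in Q^\vee$. So $y\mapsto wy+a-wa$
belongs to the affine reflection group $W_0\ltimes Q^\vee$ and fixes
$a$ and $a+b$. It is therefore a product of reflections in hyperplanes
$\pair{\alpha}{y}=n$ $(\alpha\in R,\ n\in\mathbb Z)$ containing both
points [B, V, \S3, no.~3]. Each such $\alpha$ satisfies $\alpha(t)=1$,
and taking linear parts gives (a).

\head{1.5.} The {\it weights} of an $H_q$-module are the composition
factors of its restriction to $\Theta$, regarded as points of $T$. For
each weight $t$ the module contains a {\it weight vector}, that is, a
vector $v\ne0$ with $\theta_xv=x(t)v$ for all $x$. The principal series
module (see [M, K]) is
$$M(t)=H_q\otimes_\Theta\bbC v_t,\qquad \theta_xv_t=x(t)v_t.$$
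It has the basis $T_wv_t$ $(w\in W_0)$. We use two standard properties.

\smallskip

\noindent(a) The weights of $M(t)$, with multiplicity, are the $wt$
$(w\in W_0)$.

\smallskip

\noindent(b) The center of $H_q$ acts on $M(t)$ by scalars. So all
composition factors of $M(t)$ have the same central character.

\smallskip

Indeed, 1.3(b) and induction on $l(w)$ give
$$\theta_xT_w\in T_w\theta_{w^{-1}x}
+\sum_{y\in W_0,\ l(y)<l(w)}T_y\Theta,$$
which proves (a). Let $z=\sum_{w\in W_0}T_wf_w$ be central, with
$f_w\in\Theta$. If $W_t=1$, then the weight $t$ occurs once in $M(t)$,
so $zv_t\in\bbC v_t$ and $f_w(t)=0$ for $w\ne1$. Such $t$ are dense in
$T$, so $z\in\Theta$. Thus for every $t$ the central element $z$ acts
by a scalar on the generator $v_t$, which proves (b).

\section{Simple modules of the group algebra $\cw$}

This section gives two restrictions on the dimensions of simple
$\cw$-modules. The lemma is standard Clifford theory.

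\head{Lemma 2.1.} {\it Let $L_1,\dots,L_k$ be pairwise non-isomorphic
simple $\cw$-modules with the same central character. Then there are
$s\in T$ and pairwise non-isomorphic simple $W_s$-modules
$E_1,\dots,E_k$ such that
$$\dim L_i=[W_0:W_s]\dim E_i.$$}

Proof. Each $L_i$ contains an eigenvector of $X$. The
$W_0$-invariant elements of $\bbC[X]$ are central in $\cw$ and separate
the $W_0$-orbits in $T$, so the corresponding eigencharacters lie in
one orbit $W_0s$. Since $w\in W_0$ maps the $s$-eigenspace onto the
$ws$-eigenspace, the $s$-eigenspace $E_i$ of $L_i$ is nonzero. If $E$
is a nonzero $W_s$-submodule of $E_i$, then
$\bigoplus_{w\in W_0/W_s}wE$ is stable under $W$ and so equals $L_i$.
Hence $E=E_i$. Thus $E_i$ is simple and $L_i$ is induced from the
$W_s\ltimes X$-module $E_i$. This gives the dimension formula and shows
that $E_i$ determines $L_i$. \qed

\head{Corollary 2.2.} {\it Let $L_1,\dots,L_k$ be as in Lemma 2.1.

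\noindent{\rm(a)} If $\sum_i\dim L_i=|W_0|$, then $k$ is a power of $2$
and every $L_i$ has dimension $|W_0|/k$.

\noindent{\rm(b)} If some $L_i$ has dimension $1$, then every $L_j$ has
the dimension of a simple $W_0$-module.}

\smallskip

Proof. (a) We have
$$\sum_i\dim E_i=|W_s|\ge\sum_i(\dim E_i)^2.$$
So every $E_i$ has dimension $1$ and $k=|W_s|$, whence
$\dim L_i=|W_0|/k$. The group $W_s$ has $|W_s|$ linear characters, so
it is abelian. By 1.4(a) it is generated by involutions. Its order is
therefore a power of $2$.

(b) In this case $[W_0:W_s]=1$. \qed

\section{Some particular principal series modules}

Throughout this section $q\ne\pm1$. We exhibit $H_q$-modules which
violate Corollary 2.2. The modules themselves are known. Lemma 3.1
describes a parabolically induced module, and the dimension bound in
Lemma 3.3 is a case of an argument of Ram [R, Lemma 1.19], which Davis
[D, \S2] carried over to roots of unity. We include complete proofs.

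\head{Lemma 3.1.} {\it Let $\alpha,\beta$ be distinct simple roots and
let $m$ be the order of $s_\alpha s_\beta$. Suppose that
$\alpha(t),\beta(t)\in\{q,q^{-1}\}$, and that $\alpha(t)=\beta(t)$ if
$m$ is odd. Then $M(t)$ has a quotient of dimension $|W_0|/(2m)$.}

\smallskip

Proof. For $\gamma=\alpha,\beta$ put
$$c_\gamma=\frac{q-1}{1-\gamma(t)^{-1}}\in\{q,-1\},\qquad
u_\gamma=(T_\gamma-c_\gamma)v_t.$$
By 1.3(b), $\theta_xu_\gamma=(s_\gamma x)(t)\,u_\gamma$. Hence
$H_qu_\gamma=Au_\gamma$, where $A$ is the finite Hecke algebra spanned
by the $T_w$ $(w\in W_0)$.

Let $B\subset A$ be the dihedral Hecke algebra generated by $T_\alpha$
and $T_\beta$. The scalars $c_\alpha,c_\beta$ satisfy its quadratic and
braid relations, so they define a one-dimensional $B$-module $\bbC_c$.
Identifying $M(t)=Av_t$ with $A$, we get
$$M(t)/(H_qu_\alpha+H_qu_\beta)
\cong A/\bigl(A(T_\alpha-c_\alpha)+A(T_\beta-c_\beta)\bigr)
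\cong A\otimes_B\bbC_c.$$
Now $A$ is a free right $B$-module on the $T_w$ with $w$ shortest in its
coset $w\langle s_\alpha,s_\beta\rangle$, and there are $|W_0|/(2m)$
cosets. \qed

\head{Lemma 3.2.} {\it Suppose that $s_\alpha s_\beta$ has order $3$
for two simple roots $\alpha,\beta$. Then for some $t\in T$ the module
$M(t)$ has pairwise non-isomorphic composition factors and a quotient
of dimension $|W_0|/6$.}

\smallskip

Proof. Let $\xi\in\bbC$ be transcendental over $\mathbb Q(q)$. Choose
$t$ with $\alpha(t)=\beta(t)=q$ and $\gamma(t)=\xi$ for every other
simple root $\gamma$. Lemma 3.1 provides the quotient. The roots
$\alpha,\beta,\alpha+\beta$ take the values $q,q,q^2$ at $t$, and any
other positive root takes a value $q^i\xi^j$ with $j>0$. None of these
values is $1$, so $W_t=1$ by 1.4(a). By 1.5(a) no weight of $M(t)$ is
repeated, and hence no composition factor is repeated. \qed

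\head{Lemma 3.3.} {\it Let $R$ be of type $B_2$ or $G_2$. Then $H_q$
has two simple modules with the same central character, one of
dimension $1$ and the other of dimension at least $3$.}

\smallskip

Proof. Choose $t'\in T$ at which one simple root takes the value $q$
and the other the value $q^{-1}$. By Lemma 3.1, $M(t')$ has a
one-dimensional quotient. The sum of the simple roots is a root with
value $1$ at $t'$. Every root is conjugate to a simple root, so there
are $t\in W_0t'$ and a simple root $\beta$ with $\beta(t)=1$. Let
$\alpha$ be the other simple root. By 1.5(a), some composition factor
$L$ of $M(t')$ contains a weight vector $v$ of weight $t$. By 1.5(b) it
suffices to prove that $\dim L\ge3$.

Since $\beta(t)=1$, relation 1.3(b) gives
$$\theta_xT_\beta v
=x(t)\bigl(T_\beta v+(q-1)\pair{x}{\beta^\vee}v\bigr).$$
As $q\ne1$, the vector $T_\beta v$ is not a multiple of $v$. Suppose
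that these two vectors span $L$. Then on $L$ we have
\begin{equation}\tag{$*$}
\theta_x=x(t)\bigl(1+\pair{x}{\beta^\vee}N\bigr)\qquad(x\in X),
\end{equation}
where $N$ is the nonzero nilpotent operator given by $Nv=0$ and
$NT_\beta v=(q-1)v$.

Let $x_\alpha,x_\beta$ be the fundamental weights. By 1.3(b),
$T_\alpha$ commutes with $\theta_{x_\beta}$. By $(*)$ it then commutes
on $L$ with $N$, and so with every $\theta_x$. Relation 1.3(b) for
$x=x_\alpha$ now reduces to $T_\alpha(1-\theta_{-\alpha})=q-1$, that is,
$$\theta_{-\alpha}=1-(q-1)T_\alpha^{-1}\quad\text{on }L.$$
The right side is diagonalizable, because $(T_\alpha-q)(T_\alpha+1)=0$
and $q\ne-1$. By $(*)$ the left side is not, because
$\pair{\alpha}{\beta^\vee}\ne0$. Hence $\dim L\ge3$. \qed

\section{Proof of Theorem 1.2}

First let $q=-1$. By 1.1, $W$ has a subgroup of finite index generated
by finitely many involutions, so $W/[W,W]$ is finite. Thus every
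commutative quotient of $\cw$ is semisimple. On the other hand,
$T_w\mapsto(\varepsilon-1)^{l(w)}$ defines a surjective homomorphism
$H_{-1}\to\bbC[\varepsilon]/(\varepsilon^2)$. So $H_{-1}\not\cong\cw$.

Now let $q\ne\pm1$ and suppose that $H_q\cong\cw$. Corollary 2.2 refers
only to dimensions and central characters of simple modules, so it then
holds for $H_q$ as well.

Suppose that the Dynkin diagram of $R$ has a simple edge, and take
$M(t)$ as in Lemma 3.2. Its composition factors are pairwise
non-isomorphic, have the same central character by 1.5(b), and have
total dimension $|W_0|$. By Corollary 2.2(a) each has dimension
$|W_0|/k$, where $k$ is a power of $2$. The quotient of dimension
$|W_0|/6$ therefore has length $k/6$. This is not an integer, a
contradiction.

If there is no simple edge, every component of $R$ has type $A_1$,
$B_2$ or $G_2$. Let $d\ge1$ be the number of components of rank two.
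Their Weyl groups are dihedral, so simple $W_0$-modules have dimension
at most $2^d$. Take the two modules of Lemma 3.3 for each component of
rank two, and the one-dimensional module $T_w\mapsto q^{l(w)}$ for each
component of type $A_1$. Forming tensor products, we obtain two simple
$H_q$-modules with the same central character, one of dimension $1$ and
the other of dimension at least $3^d>2^d$. This contradicts Corollary
2.2(b) and completes the proof. \qed

\begin{thebibliography}{ABPS}

\bibitem[ABPS]{ABPS} A.-M. Aubert, P. Baum, R. Plymen and M. Solleveld,
{\it Morita equivalence for $k$-algebras}, arXiv:1705.01404.

\bibitem[B]{B} N. Bourbaki, {\it Groupes et alg\`ebres de Lie,
Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

\bibitem[D]{D} M. Davis, {\it Representations of rank two affine Hecke
algebras at roots of unity}, arXiv:1104.4826.

\bibitem[IM]{IM} N. Iwahori and H. Matsumoto, {\it On some Bruhat
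decomposition and the structure of the Hecke rings of $p$-adic
Chevalley groups}, Publ. Math. IH\'ES 25 (1965), 5--48.

\bibitem[K]{K} S. Kato, {\it Irreducibility of principal series
representations for Hecke algebras of affine type}, J. Fac. Sci. Univ.
Tokyo Sect. IA Math. 28 (1981), 929--943.

\bibitem[L]{L} G. Lusztig, {\it Affine Hecke algebras and their graded
version}, J. Amer. Math. Soc. 2 (1989), 599--635.

\bibitem[M]{M} H. Matsumoto, {\it Analyse harmonique dans les
syst\`emes de Tits bornologiques de type affine}, Lecture Notes in
Math. 590, Springer, 1977.

\bibitem[R]{R} A. Ram, {\it Representations of rank two affine Hecke
algebras}, arXiv:math/0401327.

\bibitem[SX]{SX} T. Shoji and N. Xi, {\it Iwahori's question for affine
Hecke algebras}, arXiv:1106.2422.

\bibitem[St]{St} R. Steinberg, {\it Endomorphisms of linear algebraic
groups}, Mem. Amer. Math. Soc. 80 (1968).

\bibitem[X]{X} N. Xi, {\it Representations of affine Hecke algebras},
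Lecture Notes in Math. 1587, Springer, 1994.

\bibitem[Y]{Y} R. Yan, {\it Isomorphisms between two affine Hecke
algebras of type $\tilde A_2$}, J. Algebra 324 (2010).

\end{thebibliography}

\end{document}
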